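\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\P{{\mathbb P}}
\def\L{{\mathcal L}}
\def\CK{{\mathcal K}}
\def\CP{{\mathcal P}}
\def\CQ{{\mathcal Q}}
\def\CV{{\mathcal V}}
\def\e{{\varepsilon}}
\def\x{{\bf x}}
\def\bA{{\bf A}}
\def\bE{{\bf E}}
\def\M{{\pmb M}}
\DeclareMathOperator{\dimH}{dim_H}
\DeclareMathOperator{\dimp}{dim_P}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Packing dimension of random covering sets]{Packing dimension of random
covering sets with arbitrary generating sets and distributions}
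\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bE$ be the limsup set of a sequence of independent random analytic subsets
of a Polish metric space. We prove that there is a deterministic Borel set which
almost surely contains $\bE$ and has the same packing dimension as $\bE$. Nothing
is assumed about the sizes, shapes or distributions of the random sets. For
absolutely continuous random translations in a $d$-dimensional torus or
homogeneous manifold, we deduce that $\bE$ is either almost surely empty or almost
surely of packing dimension $d$, and we characterise the two cases. This dichotomy
fails for smooth nonlinear displacements. We also show that, for Lebesgue
measurable generating sets, the dimensions of $\bE$ need not be almost surely
constant, or even measurable. This answers a question of Feng, J\"arvenp\"a\"a,
J\"arvenp\"a\"a and Suomala.
\end{abstract}

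\maketitle

\section{Introduction and main theorems}\label{intro}

Which points are covered infinitely often by a sequence of randomly placed sets?
For arcs on the circle this question goes back to Borel \cite{Bor}. It includes the
problem of covering the whole circle, raised by Dvoretzky \cite{Dv} and solved by
Shepp \cite{Sh}. In the standard model one fixes subsets $A_n$ of the torus $\T^d$,
draws independent uniform points $x_n\in\T^d$, and calls
$\limsup_{n\to\infty}(x_n+A_n)$ the random covering set generated by
$(A_n)_{n\in\N}$. When this set is null for the Lebesgue measure $\L$, its size is
described by fractal dimensions. The Hausdorff dimension was computed for arcs by
Fan and Wu \cite{FW} and by Durand \cite{Du}, and for rectangle-like sets in
\cite{JJKLS,Pe}.

Feng, J\"arvenp\"a\"a, J\"arvenp\"a\"a and Suomala \cite{FJJS} treated much more
general sets and displacements. They consider open sets $U,V\subset\R^d$ and a
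$C^1$-map $f\colon U\times V\to\R^d$ such that all the maps $f(x,\cdot)$ and
$f(\cdot,y)$ are diffeomorphisms onto their images, with uniformly bounded
derivatives and inverse derivatives. We call such a map \emph{admissible}. The sets
$A_n$ are Lebesgue measurable and lie in a compact set $\Delta\subset V$, and the
points $x_n\in U$ are independent with a common law $\sigma$ which is not purely
singular. Their main result \cite[Theorem 1.1]{FJJS} gives the Hausdorff dimension
of $\limsup f(x_n,A_n)$ under a density condition on the sets $A_n$. Its part (d)
states that, almost surely,
\begin{equation}\label{FJJS}
\dimp\bigl(\limsup_{n\to\infty}f(x_n,A_n)\bigr)=d\quad\text{if }\L(A_n)>0
\text{ for infinitely many }n.
\end{equation}
Here $\dimp$ is the packing dimension, and $\dimH$ will be the Hausdorff dimension.

For singular distributions, the Hausdorff dimension of covering sets generated by
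balls has since been studied by Ekstr\"om and Persson \cite{EP} and in
\cite{JJMS,JMS}. Another line of work, building on that of Khoshnevisan, Peres and
Xiao \cite{KPX}, asks which fixed sets are hit by a covering set
\cite{LSX,LS,JJKLSX}. For translates of shrinking open sets, J\"arvenp\"a\"a,
Myllyoja and Seuret \cite{JMS} characterised the compact sets which are hit.

As far as we know, the available lower bounds for the packing dimension come from
two sources. Either the generating sets have interior and Baire's theorem applies,
or they have positive measure and dyadic cubes can be counted by volume, as in the
proof of \eqref{FJJS}. Neither argument says anything about compact null sets. Yet
such sets may generate a non-empty covering set, even if each of them has upper box
counting dimension less than $d$ (Example~\ref{exnull}). The aim of this paper is
to determine the packing dimension with no hypothesis on the measure of the
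generating sets, on the distribution or on the displacement.

We use the following framework. Let $X$ be a Polish space with a fixed compatible
metric. For $n\in\N$, let $\sigma_n$ be a Borel probability measure on a Polish
space $\Omega_n$, let $\mathcal A_n\subset\Omega_n\times X$ be analytic, and write
$A_n(x):=\{z\in X:(x,z)\in\mathcal A_n\}$. Let $\P$ be the completion of
$\prod_n\sigma_n$ on $\Omega:=\prod_n\Omega_n$, and define
\[
\bE=\bE(\x):=\limsup_{n\to\infty}A_n(x_n)\quad\text{for }\x=(x_n)_{n\in\N}\in\Omega.
\]
This includes the models of \cite{FJJS} with arbitrary analytic generating sets and
arbitrary $\sigma$. An analytic set $Z\subset X$ is \emph{polar} if
$\bE\cap Z=\emptyset$ almost surely. A Borel set $F\subset X$ is a \emph{carrier}
if $\bE\subset F$ almost surely. The empty set has dimension $0$.

Every carrier gives a trivial upper bound for the dimensions of $\bE$. For the
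Hausdorff dimension this bound is useless already for uniformly distributed arcs,
where all carriers have full measure. Our first theorem says that for the packing
dimension it is always attained.

\begin{theorem}\label{main}
In the above setting the following statements hold.
\begin{itemize}
\item[(a)] There is a carrier $F$ such that, almost surely,
$\dimp(\bE\cap V)=\dimp(F\cap V)$ for all open sets $V\subset X$. In particular,
$\dimp\bE=\dimp F$.
\item[(b)] For every analytic set $B\subset X$, almost surely,
\[
\dimp(\bE\cap B)=\min\{\dimp(B\setminus Z):Z\text{ is polar}\}.
\]
\item[(c)] If all the sets $A_n(x)$ are open, the minimum in (b) may be taken over
countable unions of closed sets $C$ satisfying
\begin{equation}\label{summable}
\sum_{n=1}^\infty\sigma_n(\{x:A_n(x)\cap C\ne\emptyset\})<\infty.
\end{equation}
\end{itemize}
\end{theorem}

The statement \eqref{FJJS} is a consequence, since in that case every carrier has
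positive measure (Proposition~\ref{recover}). When the displacements form a group,
the hypothesis $\L(A_n)>0$ can be replaced by the weakest possible one, namely that
the covering set is not empty.

To be precise, let $G$ be a second countable Lie group, with left Haar measure $m$,
acting smoothly, transitively and properly on a connected Riemann manifold $\M$ of
dimension $d\ge1$. Examples are $\T^d$, $\R^d$ or any connected Lie group acting on
itself, the rotations of a sphere, and the isometries of a Euclidean or hyperbolic
space. Given a sequence $\bA=(A_n)_{n\in\N}$ of subsets of $\M$ and independent
points $x_n\in G$ with law $\sigma$, set
$\bE(\x,\bA):=\limsup_{n\to\infty}x_nA_n$. Spaces of compact sets will always carry
the Hausdorff metric topology.

\begin{theorem}\label{group}
Let $\bA$ be a sequence of analytic subsets of a compact set $\Delta\subset\M$.
\begin{itemize}
\item[(a)] The following conditions are equivalent.
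\begin{itemize}
\item[(i)] For some $\sigma\ll m$, the set $\bE(\x,\bA)$ is non-empty with positive
probability.
\item[(ii)] There are compact sets $K_n\subset A_n$ and a non-empty analytic family
$\CK$ of non-empty compact subsets of $\M$ such that
\begin{equation}\label{criterion}
\sum_{n=1}^\infty m(\{x\in G:K\cap xK_n\in\CK\})=\infty\quad\text{for all }K\in\CK.
\end{equation}
\item[(iii)] For every $\sigma$ which is not purely singular with respect to $m$,
we have $\dimp\bE(\x,\bA)=d$ almost surely.
\end{itemize}
\item[(b)] There is a number $s_*$, not depending on $\sigma$, such that almost
surely $\dimH\bE(\x,\bA)=s_*$ if $\sigma\ll m$, and $\dimH\bE(\x,\bA)\ge s_*$ if
$\sigma$ is not purely singular.
\end{itemize}
\end{theorem}

The hypothesis in \eqref{FJJS} corresponds to taking for $\CK$ the compact sets of
positive volume. Condition (ii) cannot be reduced to a series test, because the
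sequences of compact sets satisfying it do not form a Borel set
(Example~\ref{exborel}). The group structure is needed: for smooth admissible maps
in dimension $d\ge2$, a non-empty covering set may have any packing dimension in
$[0,d]$ (Example~\ref{exnonlinear}). Part (b) is not a formula for the Hausdorff
dimension. It shows that one feature of the formula in \cite{FJJS}, its
independence of the absolutely continuous law, survives without the density
condition.

The last section of \cite{FJJS} asks whether the Hausdorff, packing and box
counting dimensions are almost surely constant, and whether their level sets are
measurable, for arbitrary Lebesgue measurable generating sets. The answer is
negative, so analyticity cannot be replaced by Lebesgue measurability in our
theorems. No axioms beyond ZFC are used.

\begin{theorem}\label{nonmeas}
Let $G=\M=\T^d$ and $\sigma=\L$. There is a sequence $\bA$ of Lebesgue null sets
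such that, for every $s\in[0,d]$, the set of those $\x$ for which $\bE(\x,\bA)$ is
non-empty with Hausdorff, packing and box counting dimension $s$ has outer measure
$1$ and inner measure $0$.
\end{theorem}

The proof of Theorem~\ref{main} has two parts. If $\bE$ has small packing
dimension, we cover it by sets of small box counting dimension, each depending on
finitely many coordinates with arbitrarily large indices. Every point of $\bE$ then
lies in many \emph{independent} small sets, and such intersections turn out to be
confined to a small deterministic set. The second part is carried out in
Section~\ref{auxiliary} and the first in Section~\ref{lower}. Polar sets are
studied in Section~\ref{polar}, and Theorem~\ref{group} is proved in
Section~\ref{homogeneous}. Section~\ref{examples} contains the proof of
Theorem~\ref{nonmeas} and the examples. Packing measures and intersections of
independent covering sets are discussed in Section~\ref{final}.

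\section{Auxiliary results}\label{auxiliary}

We first collect the facts from descriptive set theory that we need. Analytic sets
are universally measurable, and their class is closed under countable unions and
intersections and under Borel images and preimages. A non-empty analytic set is a
continuous image of $\N^\N$. We write $[u]\subset\N^\N$ for the cylinder determined
by a finite word $u$. If $Y,Y'$ are Polish and $H\subset Y\times Y'$ is analytic,
with sections $H_y$, then:
\begin{itemize}
\item[(A-1)] there is a universally measurable map selecting a point from each
non-empty section $H_y$ \cite[Theorem 18.1]{Ke};
\item[(A-2)] the set $\{y:\mu(H_y)>0\}$ is analytic for every $\sigma$-finite Borel
measure $\mu$ on $Y'$ \cite[Theorem 29.26]{Ke}.
\end{itemize}

The set $\{(\x,z):z\in\bE(\x)\}$ is analytic, and $\bE(\x)$ is unaffected by
changing finitely many coordinates. By Kolmogorov's zero-one law, an analytic set
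which is not polar is therefore hit by $\bE$ almost surely.

For $B\subset X$, let $N_j(B)$ be the supremum of the cardinalities of the finite
subsets of $B$ whose points are at mutual distances greater than $2^{-j}$. Note
that $N_j(\overline B)=N_j(B)$.

\begin{definition}
Let $s>0$ and let $\Lambda\subset\N$ be infinite. A set $B\subset X$ is
\emph{$(s,\Lambda)$-small} if $N_j(B)\le2^{js}$ for all large $j\in\Lambda$. It is
\emph{$(s,\Lambda)$-thin} if it is a countable union of $(s,\Lambda)$-small sets.
\end{definition}

The description of packing dimension as the modified upper box counting dimension
reads
\begin{equation}\label{dimp}
\dimp B=\inf\{s>0:B\text{ is }(s,\N)\text{-thin}\}.
\end{equation}
Sets $\Lambda\ne\N$ will be needed only in Section~\ref{final}. We write
$\Lambda-2:=\{j\in\N:j+2\in\Lambda\}$.

\begin{definition}
Given $s$ and $\Lambda$, a \emph{finitary set} is a random set $K=K(\x)\subset X$
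which has Borel graph in $\Omega\times X$, depends only on a fixed finite set of
coordinates, and is $(s,\Lambda)$-small for every $\x$.
\end{definition}

Darji and Keleti \cite{DK} used the fact that sufficiently many generic translates
of a subset of the line with packing dimension less than one have no common point.
The next lemma is a substitute for this fact when there are no translations.

\begin{lemma}\label{independent}
Let $\e>0$ and $p\in\N$ satisfy $p\e>s$. If $K_0,\dots,K_p$ are finitary sets
depending on pairwise disjoint sets of coordinates, there is a deterministic
$(s+2\e,\Lambda-2)$-thin Borel set $F$ such that $K_0\cap\dots\cap K_p\subset F$
almost surely.
\end{lemma}

\begin{proof}
For $J\in\N$, consider the event that
\begin{equation}\label{uniform}
N_j(K_i)\le2^{js}\quad\text{for all }j\in\Lambda\text{ with }j\ge J.
\end{equation}
It is coanalytic. Take a Borel subset of the same probability, depending on the
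same coordinates as $K_i$, and replace $K_i$ by the empty set outside this subset.
Almost surely this changes none of the sets $K_i$ once $J$ is large. Since
countable unions of thin sets are thin, we may assume that \eqref{uniform} holds
for one $J$ and for all $i$ and $\x$.

Fix $j\in\Lambda$ with $j\ge J$, put $r:=2^{-j}$, and define
\[
H_{j,i}:=\{z\in X:\P(K_i\cap\overline B(z,r)\ne\emptyset)\ge r^\e\},\qquad
H_j:=\overline{H_{j,1}\cup\dots\cup H_{j,p}},
\]
where $\overline B(z,r)$ is the closed ball. Suppose that $z_1,\dots,z_k\in H_{j,i}$
are at mutual distances greater than $4r$. By \eqref{uniform}, the set $K_i$ meets
at most $r^{-s}$ of the balls $\overline B(z_l,r)$. Taking expectations gives
$kr^\e\le r^{-s}$. Hence $N_{j-2}(H_j)\le p2^{j(s+\e)}$, and the set
\[
F:=\bigcup_{l\ge J}\ \bigcap_{j\in\Lambda,\,j\ge l}H_j
\]
is $(s+2\e,\Lambda-2)$-thin.

Now condition on the coordinates determining $K_0$. By \eqref{uniform}, the set
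$K_0\setminus H_j$ is covered by at most $r^{-s}$ closed balls of radius $r$ with
centres outside $H_j$. By independence, each of these balls meets all of
$K_1,\dots,K_p$ with probability at most $r^{p\e}$. Thus
\[
\P(K_0\cap\dots\cap K_p\not\subset H_j)\le2^{-j(p\e-s)},
\]
and the Borel--Cantelli lemma finishes the proof.
\end{proof}

\section{Lower bound for packing dimension}\label{lower}

This section proves parts (a) and (b) of Theorem~\ref{main}. A cover of $\bE(\x)$
by small sets may a priori depend on all of $\x$, and in a non-measurable way. The
main point is that finitary sets are enough. We fix $s$ and $\Lambda$ and omit them
from the terminology.

\begin{proposition}\label{finitary}
Let $N\ge0$ be an integer. Either $\bE$ is almost surely not thin, or $\bE$ is
almost surely covered by a fixed countable family of finitary sets which depend
only on coordinates $x_n$ with $n>N$.
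\end{proposition}

\begin{proof}
Discarding the first $N$ coordinates does not change $\bE$, so we take $N=0$.

{\sl Step 1. Cells.} If $\mathcal A_n\ne\emptyset$, choose a continuous surjection
$\phi_n\colon\N^\N\to\mathcal A_n$ and set
$A_{n,u}(x):=\{z:(x,z)\in\phi_n([u])\}$. Otherwise set $A_{n,u}(x):=\emptyset$. Let
$\CV$ be a countable base of $X$ which contains $X$ and is closed under finite
intersections. A \emph{cell} is a triple $\tau=(S,{\bf u},V)$, where $S\subset\N$
is finite, ${\bf u}=(u_n)_{n\in S}$ consists of finite words, and $V\in\CV$. There
are countably many cells. Define
\[
W_\tau(\x):=V\cap\bigcap_{n\in S}A_{n,u_n}(x_n).
\]
This set depends only on $x_S:=(x_n)_{n\in S}$. For $n$ larger than all elements of
$S$, an \emph{$n$-child} of $\tau$ is a cell $(S\cup\{n\},{\bf u}',V)$ in which
$u_n'$ is the empty word and $u_k'$ extends $u_k$ by one letter for every $k\in S$.
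The union of $W_{\tau'}$ over the $n$-children $\tau'$ of $\tau$ is
$W_\tau\cap A_n(x_n)$.

Call an event $D$ depending only on $x_S$ \emph{$\tau$-negligible} if there is a
countable family of finitary sets which covers $\bE\cap W_\tau$ almost everywhere
on $D$. Countable unions of such events are $\tau$-negligible, so there is one of
maximal probability. Denote it by $D_\tau$; we may take it to be Borel. We say that
$\tau$ is \emph{dead} at $\x$ if $\x\in D_\tau$, and \emph{alive} otherwise. By
maximality,
\begin{equation}\label{maximal}
\tau\text{ is dead almost everywhere on each }\tau\text{-negligible event.}
\end{equation}
Let $R(\x)$ be the union of the countably many finitary sets used for all the
events $D_\tau$. Then, almost surely,
\begin{equation}\label{dead}
\bE\cap W_\tau\subset R\quad\text{for every dead cell }\tau.
\end{equation}

For the cell $\tau_0:=(\emptyset,\emptyset,X)$, the event $D_{\tau_0}$ is either
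$\Omega$ or $\emptyset$. In the first case the second alternative of the
proposition holds. From now on we assume that $\tau_0$ is always alive.

{\sl Step 2. Properties of alive cells.} For $\tau=(S,{\bf u},V)$, define
\[
C_\tau(\x):=X\setminus\bigcup\{V'\in\CV:(S,{\bf u},V\cap V')\text{ is dead at }\x\}.
\]
This random set has Borel graph and depends only on $x_S$. We claim that, almost
surely, every alive cell $\tau$ has the following properties:
\begin{itemize}
\item[(P-1)] $W_\tau\ne\emptyset$;
\item[(P-2)] $C_\tau$ is not small;
\item[(P-3)] $\tau$ has an alive $n$-child for infinitely many $n$.
\end{itemize}

The event $\{W_\tau=\emptyset\}$ is $\tau$-negligible, so (P-1) follows from
\eqref{maximal}.

By \eqref{dead}, we have $\bE\cap W_\tau\subset C_\tau\cup R$ almost surely. Let $D$
be a Borel subset of the event $\{C_\tau\text{ is small}\}$ which has the same
probability and depends only on $x_S$. The random set equal to $C_\tau$ on $D$ and
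empty elsewhere is finitary. Hence $D$ is $\tau$-negligible, which gives (P-2).

Let $Y_n$ be the event that some $n$-child of $\tau$ is alive. It depends only on
$x_S$ and $x_n$, so these events are conditionally independent given $x_S$. Put
\[
D':=\Bigl\{\sum_n\P(Y_n\mid x_S)<\infty\Bigr\}.
\]
Almost everywhere on $D'$, only finitely many $Y_n$ occur. A point of
$\bE\cap W_\tau$ lies in $A_n(x_n)$ for infinitely many $n$, so it then lies in
$W_{\tau'}$ for some dead child $\tau'$, and hence in $R$ by \eqref{dead}. Thus $D'$
is $\tau$-negligible. Almost everywhere outside $D'$, infinitely many $Y_n$ occur by
the second Borel--Cantelli lemma. This proves (P-3).

{\sl Step 3. Avoiding a sequence of small sets.} Fix $\x$ for which the claim of
Step~2 holds, and let $F_1,F_2,\dots$ be any small sets. We may assume that they
are closed. We will find a point of $\bE(\x)$ outside all of them.

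Starting from $\tau_0$, we choose alive cells $\tau_k=(S_k,{\bf u}^k,V_k)$ as
follows. By (P-2), there is a point in $C_{\tau_{k-1}}\setminus F_k$. Take a
neighbourhood $V'\in\CV$ of this point with $\overline{V'}\cap F_k=\emptyset$. By
the definition of $C_{\tau_{k-1}}$, the cell
$(S_{k-1},{\bf u}^{k-1},V_{k-1}\cap V')$ is alive. Using (P-3), let $\tau_k$ be an
alive child of it. The sets $V_k$ decrease, $\overline{V_k}\cap F_k=\emptyset$, and
$S_\infty:=\bigcup_kS_k$ is infinite.

By (P-1), we may pick $z_k\in W_{\tau_k}$. Let $n\in S_\infty$. The words $u_n^k$
increase to some $\alpha_n\in\N^\N$, and $(x_n,z_k)\in\phi_n([u_n^k])$ for all large
$k$. By continuity, $(x_n,z_k)\to\phi_n(\alpha_n)\in\mathcal A_n$. Therefore $(z_k)$
converges to a point $z$ which belongs to $A_n(x_n)$ for all $n\in S_\infty$, and so
to $\bE(\x)$. Since $z\in\overline{V_k}$ for all $k$, it lies in no $F_k$. Hence
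$\bE(\x)$ is not thin.
\end{proof}

\begin{proposition}\label{carrier}
Let $0<s<s'$. Either $\bE$ is almost surely not $(s,\Lambda)$-thin, or $\bE$ has an
$(s',\Lambda-2)$-thin carrier.
\end{proposition}

\begin{proof}
Put $\e:=(s'-s)/2$ and choose $p>s/\e$. If the first alternative fails,
Proposition~\ref{finitary} gives, for each $N$, a countable family $\mathcal F_N$
of finitary sets which use only coordinates beyond $N$ and almost surely cover
$\bE$. Suppose that all these families cover $\bE(\x)$, and let $z\in\bE(\x)$.
Choose $K_0\in\mathcal F_0$ with $z\in K_0(\x)$. Having chosen $K_0,\dots,K_{i-1}$,
take $N$ larger than all the indices on which they depend, and choose
$K_i\in\mathcal F_N$ with $z\in K_i(\x)$.

This shows that $\bE$ is almost surely covered by the sets
$K_0\cap\dots\cap K_p$, where $(K_0,\dots,K_p)$ ranges over the countably many
tuples from $\bigcup_N\mathcal F_N$ with pairwise disjoint sets of coordinates.
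Apply Lemma~\ref{independent} to each tuple and take the union of the resulting
sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}.(a) and (b)]
A countable intersection of carriers is a carrier, so there is a carrier $F_X$ of
minimal packing dimension. Clearly $\dimp\bE\le\dimp F_X$ almost surely. If
$0<s<s'<\dimp F_X$, no carrier is $(s',\N)$-thin. By Proposition~\ref{carrier} and
\eqref{dimp}, we get $\dimp\bE\ge s$ almost surely. Hence $\dimp\bE=\dimp F_X$
almost surely.

Let $B$ be analytic. Applying this result to the sets $A_n(x)\cap B$, we obtain a
Borel set $F_B$ such that $\bE\cap B\subset F_B$ and $\dimp(\bE\cap B)=\dimp F_B$
almost surely. The set $Z:=B\setminus F_B$ is polar and $B\setminus Z\subset F_B$.
On the other hand, $\bE\cap B\subset B\setminus Z'$ almost surely for each polar
set $Z'$. This proves (b).

Finally, $F:=\bigcap_{V\in\CV}(F_V\cup(X\setminus V))$ is a carrier, and almost
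surely $\bE\cap V\subset F\cap V\subset F_V$ for all $V\in\CV$. Now (a) follows
from the countable stability of packing dimension.
\end{proof}

\section{Polar sets}\label{polar}

To apply Theorem~\ref{main}, one has to recognise polar sets. For open generating
sets this is done by a Baire category argument of the type used in \cite{KPX,JMS}.
The passage to analytic sets is familiar from descriptive set theory, see
\cite{So}.

\begin{proof}[Proof of Theorem~\ref{main}.(c)]
Let $\mathcal I$ be the family of sets covered by countably many closed sets
satisfying \eqref{summable}. Such closed sets are polar by the Borel--Cantelli
lemma. So it suffices to show that an analytic set $Z\notin\mathcal I$ is not
polar.

Write $Z=\phi(\N^\N)$ with $\phi$ continuous, and remove from $\N^\N$ all cylinders
whose image is in $\mathcal I$. The remaining closed set $P$ is non-empty, and
$\phi(P\cap[u])\notin\mathcal I$ whenever $P\cap[u]\ne\emptyset$. In particular, the
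closure of $\phi(P\cap[u])$ violates \eqref{summable}. An open set meeting this
closure meets $\phi(P\cap[u])$ itself. By the second Borel--Cantelli lemma, almost
surely each of the sets $P\cap\phi^{-1}(\bigcup_{n\ge N}A_n(x_n))$ is open and dense
in $P$. Their intersection is non-empty, and $\phi$ maps it into $\bE\cap Z$.
\end{proof}

For compact generating sets we use a different criterion. An analytic family $\CK$
of non-empty compact subsets of $X$ is called \emph{stable} if
\[
\sum_{n=1}^\infty\sigma_n(\{x:K\cap A_n(x)\in\CK\})=\infty\quad\text{for all }K\in\CK.
\]

\begin{lemma}\label{stable}
Assume that the sets $A_n(x)$ are compact and that the maps $x\mapsto A_n(x)$ are
Borel. Then the non-polar compact sets form a stable family, and this family
contains every stable family.
\end{lemma}

\begin{proof}
The family of non-polar compact sets is analytic by (A-2). Let $K$ belong to it.
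Since $\bE$ does not depend on $x_n$, Fubini's theorem shows that, almost surely,
$\bE$ misses $K\cap A_n(x_n)$ for every $n$ for which the latter set is polar.
Almost surely there is a point in $K\cap\bE$, and it lies in infinitely many of the
sets $K\cap A_n(x_n)$. Hence infinitely many of them are non-polar, and the series
diverges by the Borel--Cantelli lemma.

Conversely, let $\CK$ be stable and $K\in\CK$. For finite $S\subset\N$, put
$K_S:=K\cap\bigcap_{n\in S}A_n(x_n)$. We condition on $x_S$ and apply the second
Borel--Cantelli lemma. It follows that, almost surely, whenever $K_S\in\CK$ there is
$n\notin S$ with $K_{S\cup\{n\}}\in\CK$. Starting from $S=\emptyset$, we obtain a
decreasing sequence of non-empty compact sets whose intersection lies in
$K\cap\bE$.
\end{proof}

Together with Theorem~\ref{main}.(a), the following proposition recovers
\eqref{FJJS}.

\begin{proposition}\label{recover}
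Under the assumptions of \eqref{FJJS}, there are compact sets $K_n\subset A_n$ such
that every carrier of $\limsup f(x_n,K_n)$ has positive Lebesgue measure.
\end{proposition}

\begin{proof}
By compactness of $\Delta$, there are $y_0\in\Delta$, indices $n_1<n_2<\cdots$ and
compact sets $K_{n_j}\subset A_{n_j}\cap\overline B(y_0,1/j)$ of positive measure.
Let the other sets $K_n$ be empty. Denote by $\sigma_a\ne0$ the absolutely
continuous part of $\sigma$, and by $\lambda_y\ll\L$ its image under $f(\cdot,y)$.

As $y\to y_0$, we have $\lambda_y\to\lambda:=\lambda_{y_0}$ in total variation.
Indeed, if $\sigma_a$ has a continuous density, the densities of $\lambda_y$
converge pointwise on $f(U,y_0)$ by the implicit function theorem, and Scheff\'e's
lemma applies. The general case follows by approximation in $L^1$.

Let $\CK$ consist of the compact sets $K$ with $\lambda(K)>0$. For $K\in\CK$, let
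$K'$ be the part of $K$ where the density of $\lambda$ is positive. Then
\[
\int\frac{\L(\{y\in K_{n_j}:f(x,y)\in K'\})}{\L(K_{n_j})}\,d\sigma_a(x)
=\frac1{\L(K_{n_j})}\int_{K_{n_j}}\lambda_y(K')\,dy\longrightarrow\lambda(K).
\]
The integrand on the left is at most $1$. Where it is positive, we have
$\L(K'\cap f(x,K_{n_j}))>0$, so that $K\cap f(x,K_{n_j})\in\CK$. Thus $\CK$ is
stable. By Lemma~\ref{stable}, the complement of a carrier is $\lambda$-null.
\end{proof}

\section{Random covering sets in homogeneous manifolds}\label{homogeneous}

We now work in the setting of Theorem~\ref{group}, and speak of $\sigma$-polar sets
and $\sigma$-carriers to indicate the law of the points $x_n$. If $G$ is compact
and $\sigma$ is the Haar measure, the law of $\bE$ is invariant, so that the
carriers of a non-empty covering set have full volume. For other laws a
translate of $\P$ is usually singular with respect to $\P$, and we have to compare
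different laws. The first lemma is a variant of \cite[Lemma 9.3]{EP}.

\begin{lemma}\label{thinning}
Let $\xi_n$ be independent random elements of $G$ with law $\nu$. Suppose that
$D\subset G$ is a Borel set and $\nu|_D\le c\sigma$ for some $c>1$. Then each
$\sigma$-polar set is almost surely disjoint from
\[
\{z:\xi_n\in D\text{ and }z\in\xi_nA_n\text{ for infinitely many }n\}.
\]
\end{lemma}

\begin{proof}
Retain each $n$ with $\xi_n\in D$ independently with probability $1/c$, and put
$x_n:=\xi_n$ for the retained indices. For the other indices, draw $x_n$
independently from the normalisation of $\sigma-c^{-1}\nu|_D$. Then the points
$x_n$ are independent with law $\sigma$. Given $(\xi_n)$, any specified point of the
displayed set belongs to $\bE(\x,\bA)$ almost surely, since infinitely many of its
indices are retained. The claim follows.
\end{proof}

A compact set $K\subset\M$ is called \emph{$\sigma$-visible} if
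\[
T_\sigma(K):=\{t\in G:tK\text{ is not }\sigma\text{-polar}\}
\]
has positive Haar measure. By (A-2), the set $T_\sigma(K)$ and the family of
$\sigma$-visible sets are analytic. Since the action is proper, the set
\[
L(K):=\{x\in G:K\cap x\Delta\ne\emptyset\}
\]
is compact.

\begin{lemma}\label{visible1}
If $\sigma\ll m$ and $K_*$ is $\sigma$-visible, then condition (ii) of
Theorem~\ref{group} holds with a family $\CK$ containing $K_*$.
\end{lemma}

\begin{proof}
We first pass to compact generating sets. Let $\nu\ll m$ be a probability measure
concentrated on $T_\sigma(K_*)$. By the zero-one law and (A-1), there is a
measurable choice $z(t,\x)\in tK_*\cap\bE(\x,\bA)$, defined
$(\nu\times\P)$-almost everywhere. Put $a_n:=x_n^{-1}z(t,\x)$. By inner regularity
of the law of $a_n$, there is a compact set $K_n\subset A_n$ such that
$a_n\in A_n\setminus K_n$ with probability less than $2^{-n}$. Then, almost surely,
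$z(t,\x)\in x_nK_n$ for infinitely many $n$. Hence $K_*$ is still $\sigma$-visible
when $\bA$ is replaced by $(K_n)_{n\in\N}$. We make this replacement and let $\CK$
be the family of $\sigma$-visible sets.

Fix $K\in\CK$ and write $B_n:=\{x:K\cap xK_n\in\CK\}\subset L(K)$. If $x\notin B_n$,
then $tK\cap txK_n$ is polar for $m$-almost all $t$. By Fubini's theorem and left
invariance, for $m$-almost all $t$ the set $tK\cap xK_n$ is polar for $m$-almost
all $x\notin tB_n$, and hence for $\sigma$-almost all such $x$.
Lemma~\ref{stable} now gives $\sum_n\sigma(tB_n)=\infty$ for $m$-almost all
$t\in T_\sigma(K)$. Therefore
\[
\infty=\sum_n\int\sigma(tB_n)\,dm(t)=\sum_n\int m(xB_n^{-1})\,d\sigma(x)
=\sum_nm(B_n^{-1}).
\]
The modular function is bounded away from $0$ and $\infty$ on $L(K)$, so
$\sum_nm(B_n)=\infty$. This is \eqref{criterion}.
\end{proof}

\begin{lemma}\label{visible2}
Assume condition (ii) of Theorem~\ref{group}, and suppose that $\sigma$ is not
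purely singular. Then every $K_*\in\CK$ is $\sigma$-visible, and every
$\sigma$-carrier $F$ has positive volume.
\end{lemma}

\begin{proof}
Choose a compact set $D\subset G$ with $m(D)>0$ such that $m|_D$ is bounded by a
multiple of $\sigma$. Define the compact sets
\[
L:=L(K_*),\qquad T:=DL^{-1},\qquad O:=L\cup T^{-1}D,
\]
and let $\xi_n$ be independent with law $m(O)^{-1}m|_O$. Since $L\subset O$, the
family $\{K\in\CK:K\subset K_*\}$ is stable for the random sets $\xi_nK_n$. By
Lemma~\ref{stable}, almost surely there are $z\in K_*$ and an infinite set
$S\subset\N$ such that
\begin{equation}\label{point}
z\in\xi_nK_n,\text{ and hence }\xi_n\in L,\text{ for all }n\in S.
\end{equation}

For $t\in T$, set
\[
\bE_t:=\{w:t\xi_n\in D\text{ and }w\in t\xi_nA_n\text{ for infinitely many }n\}.
\]
The law of $t\xi_n$ restricted to $D$ is $m(O)^{-1}m|_D$. By Lemma~\ref{thinning}
and Fubini's theorem, almost surely we have, for $m$-almost all $t\in T$,
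\begin{equation}\label{shift}
\bE_t\subset F,\quad\text{and}\quad
\bE_t\cap tK_*=\emptyset\text{ if }t\notin T_\sigma(K_*).
\end{equation}

Fix a realisation satisfying \eqref{point} and \eqref{shift}. The sets
$D\xi_n^{-1}$ with $n\in S$ lie in $T$, which has finite measure, and their measures
are at least $\inf_{x\in L}m(Dx^{-1})>0$. Hence the set $T'$ of those $t$ which
belong to infinitely many of them has positive measure. For $t\in T'$, we have
$tz\in\bE_t\cap tK_*$. By \eqref{shift}, almost every $t\in T'$ satisfies
$t\in T_\sigma(K_*)$ and $tz\in F$. The first relation shows that $K_*$ is
$\sigma$-visible. The second shows that $F$ has positive volume, because
$t\mapsto tz$ is a submersion and so pulls null sets back to null sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{group}]
(a) If (i) holds, some compact set is not $\sigma$-polar. Any compact neighbourhood
of it is $\sigma$-visible, and Lemma~\ref{visible1} gives (ii). If (ii) holds, every
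carrier has packing dimension $d$ by Lemma~\ref{visible2}, and
Theorem~\ref{main}.(a) gives (iii). Clearly (iii) implies (i).

(b) By the two lemmas, a compact set which is $\sigma$-visible for one
$\sigma\ll m$ is $\sigma$-visible for every $\sigma$ that is not purely singular.
Call such a set visible. We use the codimension method as in \cite{KPX,JJKLSX}. Let
$Q\subset\M$ be a closed cube in a chart. For $0<s<d$, fractal percolation provides
a random compact set $\Gamma_s\subset Q$ which almost surely misses a given analytic
set $B\subset Q$ if $\dimH B<s$, and hits it with positive probability if
$\dimH B>s$ (see \cite{Ha,Ly} and \cite[Section 2]{JJKLSX}). Take $\Gamma_s$
independent of $\x$. Let $s_*$ be the supremum of those $s$ for which $\Gamma_s$ is
visible with positive probability, with $\sup\emptyset=0$.

Take such an $s$, and let $\sigma$ be not purely singular. The pairs $(t,\Gamma_s)$
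for which $t\Gamma_s$ is not polar have positive measure. By the zero-one law and
Fubini's theorem, for almost all $\x$ there is $t$ such that $\Gamma_s$ hits
$t^{-1}\bE(\x,\bA)$ with positive probability. Hence $\dimH\bE(\x,\bA)\ge s$.

Now let $s_*<s<d$ and $\sigma\ll m$. By Fubini's theorem, for almost all $\x$ and
$m$-almost all $t$, the set $\Gamma_s$ almost surely misses $t^{-1}\bE(\x,\bA)$, so
that $\dimH(\bE(\x,\bA)\cap tQ)\le s$. These elements $t$ are dense in $G$, so
countably many of the corresponding sets $tQ$ cover $\M$. Thus
$\dimH\bE(\x,\bA)\le s$.
\end{proof}

\section{Proof of Theorem~\ref{nonmeas} and examples}\label{examples}

Several constructions below use sets with restricted digits, in the spirit of
Erd\H{o}s and Kakutani \cite{EK} and of Elekes and Stepr\=ans \cite{ES}. Denote by
$\|\cdot\|$ the distance to the nearest integer. By Weyl's metric equidistribution
theorem, for any distinct positive integers $q_j$,
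\begin{equation}\label{weyl}
\L(\{y\in\R:\|q_jy\|\le\tfrac14\text{ for all large }j\})=0.
\end{equation}
For $I\subset3\N$, define the compact set
\[
Y(I):=\{y\in\T^d:\|2^ky_1\|\le\tfrac18\text{ for all }k\in I\}.
\]
By \eqref{weyl}, the set $Y(I)$ is null if $I$ is infinite, and $Y(I)-Y(I')$ is
null if $I\cap I'$ is infinite. Moreover, $z\in x+Y(I)$ as soon as the first
coordinates of $z$ and $x$ have the same binary digits in the places $k+1,k+2,k+3$
for all $k\in I$. Consequently,
\begin{equation}\label{digits}
\bigcap_n(x_n+Y(I_n))\ne\emptyset\ \text{ for all }\x,
\text{ if the sets }I_n\text{ are pairwise disjoint.}
\end{equation}

Call a family of elements of $\T^d$ \emph{free} if no non-trivial finite integer
combination of its members vanishes. Let $\mathfrak c$ be the cardinality of $\R$.

\begin{lemma}\label{free}
Let $\P=\L^\N$, and let $C\subset(\T^d)^\N$ be compact with $\P(C)>0$. Given a free
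family of fewer than $\mathfrak c$ elements, there is $\x\in C$ such that the family
remains free when all the coordinates $x_n$ are added to it.
\end{lemma}

\begin{proof}
The support $C'$ of $\P|_C$ is perfect. A non-trivial integer relation between the
coordinates of $k$ points defines a closed $\P^k$-null set, which is therefore
nowhere dense in $(C')^k$. There are countably many relations. By Mycielski's
theorem \cite[Theorem 19.1]{Ke}, there is a Cantor set $C''\subset C'$ in which no
tuple of distinct points satisfies any of them. In other words, the family
$(x_n)_{\x\in C'',\,n\in\N}$ is free. Thus each element of the group generated by
the given family is a non-trivial combination of the coordinates of at most one
$\x\in C''$. This excludes fewer than $\mathfrak c$ points of $C''$, and any other
point will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonmeas}]
Fix disjoint infinite sets $I_n\subset3\N$ whose union $I$ has density zero. For
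$s\in[0,d]$, choose an infinite set $J_s\subset\N$ of density $s/d$ which is
disjoint from $I+\{1,2,3\}$. Given $\x$, prescribe the digits used in
\eqref{digits}, allow arbitrary digits in the places $J_s$ in all coordinates, and
set the remaining digits to $0$. This defines a perfect set
\[
P(\x,s)\subset\bigcap_n(x_n+Y(I_n))
\]
whose Hausdorff, packing and box counting dimensions equal $s$.

List as $(C_\alpha,s_\alpha)_{\alpha<\mathfrak c}$ all pairs consisting of a compact
subset of $(\T^d)^\N$ of positive measure and a number in $[0,d]$. We perform a
Bernstein type recursion. At stage $\gamma<\mathfrak c$, choose
$\x^\gamma\in C_\gamma$ and list the non-empty perfect subsets of
$P(\x^\gamma,s_\gamma)$ as $(P_{\gamma,\beta})_{\beta<\mathfrak c}$. Then choose,
one at a time, points $t_{\alpha,\beta}\in P_{\alpha,\beta}$ for all pairs with
$\max\{\alpha,\beta\}=\gamma$. We require that all the elements $x_n^\alpha$ and
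$t_{\alpha,\beta}$ together form a free family. This is possible because, at any
moment, fewer than $\mathfrak c$ elements have been chosen. Indeed,
Lemma~\ref{free} provides $\x^\gamma$, and fewer than $\mathfrak c$ points of $\T^d$
have a non-zero multiple in the group generated so far.

Define
\[
T_\alpha:=\{t_{\alpha,\beta}:\beta<\mathfrak c\}\quad\text{and}\quad
A_n:=\bigcup_{\alpha<\mathfrak c}(T_\alpha-x_n^\alpha).
\]
Then $A_n\subset Y(I_n)$, so $A_n$ is a null set. We claim that
$\bE(\x^\gamma,\bA)=T_\gamma$. Clearly $T_\gamma\subset x_n^\gamma+A_n$ for all $n$.
Conversely, if $z$ belongs to these sets for two indices $n\ne n'$, then
\[
z=x_n^\gamma+t_{\alpha,\beta}-x_n^\alpha
=x_{n'}^\gamma+t_{\alpha',\beta'}-x_{n'}^{\alpha'}
\]
for some $\alpha,\beta,\alpha',\beta'$. By freeness the term $x_n^\gamma$ must
cancel. This forces $\alpha=\gamma$, so $z\in T_\gamma$.

The set $T_\gamma$ meets every non-empty perfect subset of $P(\x^\gamma,s_\gamma)$.
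Hence it is dense in $P(\x^\gamma,s_\gamma)$, and any Borel set containing
$T_\gamma$ contains all but countably many points of $P(\x^\gamma,s_\gamma)$. Every
set has a Borel superset with the same Hausdorff and packing dimensions, so all
three dimensions of $T_\gamma$ equal $s_\gamma$. Therefore, for each $s$, the set in
the theorem meets every compact set of positive measure, and so has outer measure
$1$. These sets are disjoint for different $s$, so they have inner measure $0$.
\end{proof}

The first two examples show that Theorem~\ref{group} applies to null sets. In
Examples~\ref{exnull} and~\ref{exborel}, we take $G=\M=\T^d$ and $\sigma=\L$.

\begin{example}\label{exnull}
Let $I_n:=\{3\cdot2^n(2j-1):j\in\N\}$ and $A_n:=Y(I_n)$. By \eqref{digits} and
Theorem~\ref{group}, we have $\dimp\bE(\x,\bA)=d$ almost surely. However, each $A_n$
has upper box counting dimension less than $d$. Indeed, $I_n$ has positive density,
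and the digit block $011$ is forbidden in the first coordinate after each place
$k\in I_n$.
\end{example}

\begin{example}
Let $G$ be the isometry group of $\R^d$ with $d\ge2$, let $\sigma\ll m$, and let
every $A_n$ be the same bounded Borel set $A$. If $\dimp A<d$, then $\bE(\x,\bA)$ is
almost surely empty, since (iii) fails. If $\dimH A=d$, then
$\dimp\bE(\x,\bA)=d$ almost surely. To check (ii), choose compact sets
$K_n\subset A$, each repeated infinitely often, with $\sup_n\dimH K_n=d$. Let $\CK$
be the Borel family of compact sets of positive Hausdorff dimension. By Mattila's
intersection theorem \cite[Theorem 13.11]{Ma}, we have $K\cap xK_n\in\CK$ for a set
of $x$ of positive Haar measure whenever $\dimH K+\dimH K_n>d$ and
$\dimH K_n>(d+1)/2$. This gives \eqref{criterion}.
\end{example}

Next we show that no Borel condition on the generating sets is equivalent to those
of Theorem~\ref{group}.(a). In particular, there is no test of the form
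$\sum_n\varphi(A_n)=\infty$ with a Borel function $\varphi$ on compact sets.

\begin{example}\label{exborel}
Fix disjoint infinite sets $I_e\subset3\N$, indexed by the two-element subsets $e$
of $\N$. For a graph $\mathcal G$ on $\N$, viewed as a set of edges, put
\[
A_n:=Y\Bigl(\bigcup\{I_e:n\in e\text{ and }e\notin\mathcal G\}\Bigr).
\]
The map $\mathcal G\mapsto\bA$ is Borel. If $\mathcal G$ has an infinite clique, the
index sets of its vertices are disjoint, and $\bE(\x,\bA)\ne\emptyset$ by
\eqref{digits}. If $n\ne n'$ are not adjacent, then $A_n-A_{n'}$ is null, so
$x_n+A_n$ and $x_{n'}+A_{n'}$ are almost surely disjoint. Hence
$\dimp\bE(\x,\bA)=d$ almost surely if and only if $\mathcal G$ has an infinite
clique. Such graphs do not form a Borel set: a tree has an infinite branch exactly
when its comparability graph has an infinite clique, and the set of trees with an
infinite branch is not Borel \cite[Theorem 27.1]{Ke}.
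\end{example}

Two probabilistic hypotheses of Theorem~\ref{group} cannot be relaxed either.

\begin{example}
(a) If $A_n=\{0\}\subset\T^d$ and $\sigma=(\delta_0+\L)/2$, then
$\bE(\x,\bA)=\{0\}$ almost surely. So absolute continuity is needed in (i).

(b) Let $A_n:=\{(u,nu):u\in\T^1\}\subset\T^2$ and $x_n:=y-(u_n,nu_n)$, where
$y\in\T^2$ and $u_n\in\T^1$ are independent and uniform. For $n\ne n'$, the
difference $x_n-x_{n'}$ is uniform and independent of $x_n$. Thus the points $x_n$
are uniform and pairwise independent. The covering set contains $y$, and it is
countable because the sets $A_n$ have finite pairwise intersections.
\end{example}

Our last example shows that the dichotomy fails for admissible maps, although
Theorem~\ref{main} applies to them.

\begin{example}\label{exnonlinear}
Let $d\ge2$, $s\in[0,d]$, $U:=(0,1)^d$ and $\sigma:=\L|_U$. We construct an
admissible $C^\infty$-map $f\colon U\times\R^d\to\R^d$ and compact sets
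$A_n\subset[-2,2]^d$ such that $\bE=\limsup f(x_n,A_n)$ is almost surely non-empty
and has packing dimension $s$.

{\sl The map.} Let $C\subset[0,1]^d$ be a Cantor set whose non-empty relatively
open subsets all have upper box counting dimension $s$. Let $(\CQ_\ell)$ be a
refining sequence of finite partitions of $C$ into non-empty compact sets, with mesh
tending to $0$. Number the members of each partition by $1,2,\dots$. Choose
$\delta_\ell>0$ such that $5\delta_{\ell+1}<\delta_\ell$ and the members of
$\CQ_\ell$ are more than $10\delta_\ell$ apart. For $i=1,2$, take a smooth function
$\psi_{\ell,i}\ge0$ which equals the number of $Q$ on the
$(2i-1)\delta_\ell$-neighbourhood of each $Q\in\CQ_\ell$ and vanishes outside the
$2i\delta_\ell$-neighbourhood of $C$. Set
\[
b_i:=1+\sum_{\ell=1}^\infty\e_\ell\psi_{\ell,i}\ \text{ for }i=1,2,\qquad
b_i:=b_2\ \text{ for }2<i\le d.
\]
If $\e_\ell>0$ decreases fast enough, the functions $b_i$ are smooth,
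$1\le b_i\le2$, $|\nabla b_i|\le1/(2d)$, and their common restriction $b$ to $C$ is
injective. The intervals $[\delta_\ell,2\delta_\ell]$ and
$[3\delta_\ell,4\delta_\ell]$ are all disjoint, so $\dist(z,C)$ lies in at most one
of them. Hence every $z\notin C$ has a neighbourhood on which $b_1$ or $b_2$ is
constant.

Let $g(x,z):=(z_i-b_i(z)x_i)_{i=1}^d$. For $x\in U$, the map $g(x,\cdot)$ differs
from the identity by a $\frac12$-Lipschitz map. Let $f(x,\cdot)$ be its inverse.
The equation $z=f(x,y)$ determines $x_i=(z_i-y_i)/b_i(z)$, and
\[
D_yf=(D_zg)^{-1},\qquad D_xf=(D_zg)^{-1}\operatorname{diag}(b_1,\dots,b_d).
\]
Thus $f$ is smooth and admissible.

{\sl The upper bound.} For positive integers $q_1<q_2<\cdots$ to be chosen below,
set $A_n:=(B_n)^d$, where
\[
B_n:=\{y\in[-2,2]:\|q_jy\|\le\tfrac18\text{ for all }j\ge n\}.
\]
Suppose that $b_i$ equals a constant $\beta$ on an open set, and that
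$f(x_n,A_n)$ and $f(x_{n'},A_{n'})$ have a common point there, with $n\ne n'$. Then
$\beta(x_{n',i}-x_{n,i})\in B_n-B_{n'}$, where $x_{n,i}$ is the $i$-th coordinate of
$x_n$. By \eqref{weyl}, this has probability $0$. Countably many such open sets
cover $\R^d\setminus C$, so $\bE\subset C$ almost surely.

{\sl The lower bound.} We choose $q_j$ together with levels
$1=\ell_1<\ell_1'<\ell_2<\cdots$. For $z\in C$, write
\[
\theta_j(z):=\max\{\|q_j(z_i-b(z)x_{n,i})\|:i\le d,\ n\le j\}.
\]
Given $\ell_j$ and $p\in\N$, select in each $Q\in\CQ_{\ell_j}$ points
$z^1,\dots,z^p$ such that the numbers $b(z^k)$ are linearly independent over
$\mathbb Q$. This is possible since $b(Q)$ is uncountable. As $q\to\infty$, the
random vector $(q(z_i^k-b(z^k)x_{n,i}))_{k\le p,\,i\le d,\,n\le j}$ converges in
law, modulo $1$, to the uniform distribution. Indeed, its Fourier coefficient at a
non-zero integer vector $(h_{k,i,n})$ has modulus
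\[
\prod_{i,n}\Bigl|\int_0^1\exp\Bigl(2\pi\mathrm i\,qu\sum_kh_{k,i,n}b(z^k)\Bigr)\,du\Bigr|
\longrightarrow0.
\]
So the probability that $\theta_j(z^k)>\frac1{16}$ for all $k$ tends to
$(1-8^{-dj})^p$ as $q_j\to\infty$. Choose $p$, and then $q_j$, so large that with
probability at least $1-4^{-j}$ every $Q\in\CQ_{\ell_j}$ contains a point where
$\theta_j\le\frac1{16}$. The functions $\theta_j$ are Lipschitz uniformly in $\x$.
Hence there is a deterministic $\ell_j'>\ell_j$ such that, on this event, every
$Q\in\CQ_{\ell_j}$ contains some $Q'\in\CQ_{\ell_j'}$ on which $\theta_j\le\frac18$.
Finally, each $Q'\in\CQ_{\ell_j'}$ satisfies $N_k(Q')\ge2^{k(s-1/j)}$ for some
$k\ge j$. Choose $\ell_{j+1}$ so large that the same inequality holds for every set
meeting all the members of $\CQ_{\ell_{j+1}}$ contained in $Q'$.

With probability at least $\frac23$, the above events occur for all $j$. In that
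case, keep all the members of $\CQ_{\ell_1}$. Inside each kept
$Q\in\CQ_{\ell_j}$, select one $Q'$ as above, and keep all the members of
$\CQ_{\ell_{j+1}}$ contained in $Q'$. On the resulting compact set $C'$ we have
$\theta_j\le\frac18$ for all $j$, so $C'\subset f(x_n,A_n)$ for all $n$. Every
non-empty relatively open subset of $C'$ contains sets $C'\cap Q'$ with $Q'$
selected at arbitrarily late stages, and so has upper box counting dimension $s$.
By Baire's theorem, $\dimp C'=s$. The zero-one law and Theorem~\ref{main}.(a) now
show that $\bE\ne\emptyset$ and $\dimp\bE=s$ almost surely.
\end{example}

\section{Further generalisations and remarks}\label{final}

\subsection{Packing measure of random covering sets}
Let $h$ be a gauge function, that is, a continuous increasing function on
$[0,\infty)$ vanishing only at $0$. Denote by $\CP^h$ the corresponding packing
measure, in which a ball of radius $r$ has weight $h(2r)$. We can say exactly for
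which gauges the dichotomy of Theorem~\ref{group} holds.

\begin{theorem}
If $\liminf_{r\to0}\log h(r)/\log r<d$, then the conclusion of
Theorem~\ref{group}.(a)(iii), and that of \eqref{FJJS}, can be strengthened as
follows: almost surely the covering set is not $\sigma$-finite for $\CP^h$. For
every other gauge, the non-empty covering set of Example~\ref{exnull} is
$\CP^h$-null.
\end{theorem}

\begin{proof}
In the first case there are $0<s<d$ and an infinite set $\Lambda$ such that
$2^{js}h(2^{-j})\to\infty$ along $\Lambda$. If $B$ has finite packing premeasure,
then $N_j(B)h(2^{-j})$ is bounded for large $j$, so $B$ is $(s,\Lambda)$-small.
Hence a set which is $\sigma$-finite for $\CP^h$ is $(s,\Lambda)$-thin. For
$s<s'<d$, an $(s',\Lambda-2)$-thin set has zero volume, so it is not a carrier by
Lemma~\ref{visible2} or Proposition~\ref{recover}. The claim follows from
Proposition~\ref{carrier}.

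In the second case, for each $s<d$ we have $h(r)\le r^s$ for all small $r$. Thus the
sets $x_n+A_n$ of Example~\ref{exnull} are $\CP^h$-null.
\end{proof}

\subsection{Intersections of independent covering sets}
The weak large intersection property established in \cite[Section 8]{FJJS} for the
Hausdorff dimension has a packing counterpart which needs no hypotheses.

\begin{theorem}
In the setting of Theorem~\ref{main}, let $\x^1,\x^2,\dots$ be independent with law
$\P$. Then $\dimp\bigcap_{i=1}^\infty\bE(\x^i)=\dimp F$ almost surely, where $F$ is
the carrier of Theorem~\ref{main}.(a).
\end{theorem}

\begin{proof}
The upper bound is clear. Independently of everything else, give each $n$ a random
colour $c_n$, equal to $i$ with probability $2^{-i}$, and put $x_n:=x_n^{c_n}$. Then
$\x$ has law $\P$ and is independent of the colours. Let $0<s<\dimp F$ and
$\Lambda=\N$. By the proof of Proposition~\ref{carrier}, the second alternative of
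Proposition~\ref{finitary} fails for some $N$, so $\tau_0$ is alive for this $N$. By
(P-3) and independence, almost surely every alive cell has alive $n$-children with
$n$ of every colour. In Step~3 we may therefore use each colour infinitely often.
The resulting point belongs to every $\bE(\x^i)$, so the intersection is almost
surely not $(s,\N)$-thin.
\end{proof}

\subsection{A question on nonlinear displacements}
Example~\ref{exnonlinear} relies on smooth functions which are locally constant on
large sets. We do not know whether the dichotomy of Theorem~\ref{group} holds for
real analytic admissible maps.

\begin{thebibliography}{99}

\bibitem{Bor} E. Borel, \emph{Sur les s\'eries de Taylor}, Acta Math. 21 (1897),
243--247.

\bibitem{DK} U. B. Darji and T. Keleti, \emph{Covering $\R$ with translates of a
compact set}, Proc. Amer. Math. Soc. 131 (2003), 2593--2596.

\bibitem{Du} A. Durand, \emph{On randomly placed arcs on the circle}, in Recent
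Developments in Fractals and Related Fields, Birkh\"auser, 2010, 343--351.

\bibitem{Dv} A. Dvoretzky, \emph{On covering a circle by randomly placed arcs},
Proc. Nat. Acad. Sci. U.S.A. 42 (1956), 199--203.

\bibitem{EP} F. Ekstr\"om and T. Persson, \emph{Hausdorff dimension of random limsup
sets}, J. Lond. Math. Soc. 98 (2018), 661--686.

\bibitem{ES} M. Elekes and J. Stepr\=ans, \emph{Less than $2^\omega$ many translates
of a compact nullset may cover the real line}, Fund. Math. 181 (2004), 89--96.

\bibitem{EK} P. Erd\H{o}s and S. Kakutani, \emph{On a perfect set}, Colloq. Math. 4
(1957), 195--196.

\bibitem{FW} A.-H. Fan and J. Wu, \emph{On the covering by small random intervals},
Ann. Inst. H. Poincar\'e Probab. Statist. 40 (2004), 125--131.

\bibitem{FJJS} D.-J. Feng, E. J\"arvenp\"a\"a, M. J\"arvenp\"a\"a and V. Suomala,
\emph{Dimensions of random covering sets in Riemann manifolds}, Ann. Probab. 46
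(2018), 1542--1596. Numbering refers to arXiv:1508.07881.

\bibitem{Ha} J. Hawkes, \emph{Trees generated by a simple branching process},
J. London Math. Soc. 24 (1981), 373--384.

\bibitem{JJKLS} E. J\"arvenp\"a\"a, M. J\"arvenp\"a\"a, H. Koivusalo, B. Li and
V. Suomala, \emph{Hausdorff dimension of affine random covering sets in torus},
Ann. Inst. H. Poincar\'e Probab. Stat. 50 (2014), 1371--1384.

\bibitem{JJKLSX} E. J\"arvenp\"a\"a, M. J\"arvenp\"a\"a, H. Koivusalo, B. Li,
V. Suomala and Y. Xiao, \emph{Hitting probabilities of random covering sets in tori
and metric spaces}, Electron. J. Probab. 22 (2017), no. 1, 1--18.

\bibitem{JJMS} E. J\"arvenp\"a\"a, M. J\"arvenp\"a\"a, M. Myllyoja and \"O. Stenflo,
\emph{Ekstr\"om--Persson conjecture regarding random covering sets},
arXiv:2402.18289.

\bibitem{JMS} E. J\"arvenp\"a\"a, M. Myllyoja and S. Seuret, \emph{Hitting
probabilities and the Ekstr\"om--Persson conjecture}, arXiv:2506.10448.

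\bibitem{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{KPX} D. Khoshnevisan, Y. Peres and Y. Xiao, \emph{Limsup random fractals},
Electron. J. Probab. 5 (2000), 1--24.

\bibitem{LSX} B. Li, N.-R. Shieh and Y. Xiao, \emph{Hitting probabilities of the
random covering sets}, Contemp. Math. 601 (2013), 307--323.

\bibitem{LS} B. Li and V. Suomala, \emph{A note on the hitting probabilities of
random covering sets}, Ann. Acad. Sci. Fenn. Math. 39 (2014), 625--633.

\bibitem{Ly} R. Lyons, \emph{Random walks and percolation on trees}, Ann. Probab. 18
(1990), 931--958.

\bibitem{Ma} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces},
Cambridge University Press, 1995.

\bibitem{Pe} T. Persson, \emph{A note on random coverings of tori}, Bull. Lond.
Math. Soc. 47 (2015), 7--12.

\bibitem{Sh} L. A. Shepp, \emph{Covering the circle with random arcs}, Israel J.
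Math. 11 (1972), 328--345.

\bibitem{So} S. Solecki, \emph{Covering analytic sets by families of closed sets},
J. Symbolic Logic 59 (1994), 1022--1031.

\end{thebibliography}

\end{document}
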